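\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{{\sf T}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\err}{\mathrm{err}}
\newcommand{\rt}{r_{\mathrm{tr}}}
\DeclareMathOperator{\tr}{Tr}

\begin{document}
\title{Optimal moment bounds for large autocovariance matrices\\ under dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to absolute constants, the worst-case expected spectral norm deviation of a sample autocovariance matrix of a subgaussian sequence with geometrically decaying dependence. The answer is sharp in the sample size, lag, dimension, effective rank and mixing time. It improves the main theorem of Han and Li: the leading term has no logarithm, the constant does not depend on the lag, and one of their two dependence assumptions is dropped. We also settle their conjecture on the Koltchinskii--Lounici bound for dependent data. That bound fails under geometric $\phi$-mixing and holds under geometric $\psi$-mixing.
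\end{abstract}

\section{Introduction}

Let $\{Y_t\}_{t\in\Z}$ be random vectors in $\R^p$, observed at times $1,\dots,n$. For a lag $0\le m<n$, put
\[
\hat\Sigma_m:=\frac1{n-m}\sum_{t=1}^{n-m}Y_tY_{t+m}^\T,\qquad \err_m:=\E\|\hat\Sigma_m-\E\hat\Sigma_m\|,
\]
where $\|\cdot\|$ is the spectral norm. We ask how large $\err_m$ can be when the data are subgaussian and weakly dependent.

For i.i.d.\ data and $m=0$ the answer is known. Write $\Sigma_0=\E Y_1Y_1^\T$, and let $r=\tr\Sigma_0/\|\Sigma_0\|$ be its effective rank. After bounds with a factor $\log p$ \cite{Rud,Lou,BX}, Koltchinskii and Lounici \cite{KL} proved that centered subgaussian vectors satisfy
\begin{equation}\label{eq:KL}
\err_0\le C\|\Sigma_0\|\Big(\sqrt{\frac rn}+\frac rn\Big).
\end{equation}

For dependent data, Han and Li \cite[Theorem 2.1]{HL} assumed two geometric coupling conditions, one in the Euclidean norm and one along each direction. Extending the matrix Bernstein inequality of \cite{BMY}, they obtained
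\begin{equation}\label{eq:HL}
\err_m\le C\kappa_1^2\Big\{\sqrt{\frac{r_*\log ep}{n-m}}+\frac{r_*\log ep\,(\log np)^3}{n-m}\Big\}.
\end{equation}
Here $\kappa_1$ is the subgaussian constant, $r_*$ is a generalized effective rank, and $C$ depends on $m$. They removed the logarithms for jointly Gaussian sequences and left the optimality of \eqref{eq:HL} open. They also conjectured that \eqref{eq:KL} can be recovered under a stronger mixing condition, such as geometric $\phi$-mixing.

The closest later result that we know is due to Nakakita, Alquier and Imaizumi \cite{NAI}. In its corrected form, it gives the rate $\sqrt{r/n}$ for $n\gtrsim r$ when the joint law of the whole whitened sample satisfies a log-Sobolev inequality. Matrix Bernstein and Rosenthal inequalities for Markov chains \cite{NSW,PXZ} also apply to covariance estimation \cite{KZ,PXZ}, but they keep a logarithmic dimension factor in the leading term.

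We find the exact order under the Euclidean coupling condition alone. For a bounded mixing time and $N=n-m$, the worst case of $\err_m/\kappa_1^2$ is of order
\[
\sqrt{\frac{r_*}N}+\frac{\log eN}{N}\Big(r_*+\min\Big\{r_*\log eN,\ \sqrt{r_*\log eN\,\log p}\Big\}\Big).
\]
Under the usual equivalence of the $\psi_2$ and $L_2$ norms of linear forms, it is of order
\[
\sqrt{\frac rN}+\frac{r\log eN}N .
\]
Both orders are attained by geometrically $\phi$-mixing Markov chains. Under geometric $\psi$-mixing, the last logarithm disappears.

Section \ref{sec:main} states the results, Section \ref{sec:app} applies them to time series models, and Section \ref{sec:proof} contains the proofs.

\section{Main results}\label{sec:main}

We write $|\cdot|$ for the Euclidean norm and $\|X\|_q=(\E|X|^q)^{1/q}$ for a random variable or vector $X$. For $i=1,2$, let $\|X\|_{\psi_i}=\inf\{k>0:\E e^{(|X|/k)^i}\le2\}$. The letters $c,C$ denote positive constants that may change between occurrences. They are absolute unless we say otherwise.

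Let $\cF_j=\sigma(Y_t:t\le j)$. A \emph{copy at time $j$} is a sequence $\{\tilde Y_t\}_{t>j}$ that has the law of $\{Y_t\}_{t>j}$ and is independent of $\cF_j$. The following assumptions are numbered as in \cite{HL}.

\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item The constants $\kappa_1:=\sup_t\sup_{|u|=1}\|u^\T Y_t\|_{\psi_2}$ and $\kappa_*:=\sup_t\max_{v\in\{\pm1\}^p}\|v^\T Y_t\|_{\psi_2}$ are positive and finite.
\item For every $j$ there is a copy at time $j$ with $\|Y_k-\tilde Y_k\|_1\le\gamma_1\kappa_1e^{-\gamma_2(k-j-1)}$ for all $k>j$.
\item For every $j$ there is a copy at time $j$ with $\|u^\T(Y_k-\tilde Y_k)\|_1\le\gamma_3\kappa_1e^{-\gamma_4(k-j-1)}$ for all $k>j$ and $|u|=1$.
\item $\|u^\T Y_t\|_{\psi_2}^2\le c_0\,\E(u^\T Y_t)^2$ for all $t$ and $u$.
\end{enumerate}

In \cite{HL}, (A2) and (A3) are required in the stronger norm $\|\cdot\|_{1+\epsilon}$ for some $\epsilon>0$. None of our upper bounds uses (A3), stationarity or zero means. Define
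\[
r_*:=\frac{\kappa_*^2}{\kappa_1^2}\in[1,p],\qquad \sigma^2:=\sup_t\|\E Y_tY_t^\T\|,\qquad \rt:=\frac{\sup_t\E|Y_t|^2}{\sigma^2}.
\]
For a centered stationary sequence, $\sigma^2=\|\Sigma_0\|$ and $\rt$ is the usual effective rank. Given an integer $\tau\ge1$, which will be the mixing time, put
\[
\bar n:=\Big\lceil\frac{n-m}\tau\Big\rceil,\qquad \ell:=\log(e\bar n),
\]
\[
R_0(r):=\sqrt{\frac r{\bar n}}+\frac{r\ell}{\bar n},\qquad
R(r,p):=R_0(r)+\frac\ell{\bar n}\min\big\{r\ell,\sqrt{r\ell\log p}\big\}.
\]

\begin{theorem}[Proof in Section \ref{sec:upper}]\label{thm:upper}
Assume (A1) and (A2), and let $0\le m<n$.
\begin{enumerate}[label=(\roman*)]
\item If $\tau\ge\gamma_2^{-1}\log(e+\gamma_1/\sqrt{r_*})$, then $\err_m\le C\kappa_1^2R(r_*,p)$.
\item If (A4) holds and $\tau\ge\gamma_2^{-1}\log(e+\gamma_1/\sqrt{\rt})$, then $\err_m\le C\sigma^2R_0(\rt)$, where $C$ depends only on $c_0$.
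\end{enumerate}
\end{theorem}

In the setting of \eqref{eq:HL}, $\gamma_1=O(\sqrt{r_*})$ and $\gamma_2$ is fixed, so we may take $\tau=O(1)$ in (i). This gives, in every dimension and uniformly in $m$,
\[
\err_m\le C\kappa_1^2\Big\{\sqrt{\frac{r_*}{n-m}}+\frac{r_*\log^2(e(n-m))}{n-m}\Big\}.
\]
One logarithm suffices if $\log p\le r_*/\ell$. In (ii) we may take $\tau=O(1)$ if $\gamma_1=O(\sqrt{\rt})$. If only $\gamma_1=O(\sqrt{r_*})$ is known, we may take $\tau=O(\log ep)$, which still improves the second assertion of \cite[Theorem 2.1]{HL}.

Dropping (A3) enlarges the class of processes. For example, append to i.i.d.\ $N(0,I_d)$ vectors a normalized Gaussian moving sum of length $\lceil\frac12\log d\rceil$. Then (A2) holds with $\gamma_1=O(\sqrt d)$ and $\gamma_2=1$, while (A3) cannot hold with constants independent of $d$.

The next theorem shows that both bounds are optimal, even if (A3) and $\phi$-mixing are added. Recall that $\phi(k)$ and $\psi(k)$ are the suprema of $|\P(B\mid A)-\P(B)|$ and of $|\P(B\mid A)/\P(B)-1|$, respectively. The suprema run over $j\in\Z$ and over non-null events $A\in\cF_j$ and $B\in\sigma(Y_t:t\ge j+k)$.

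\begin{theorem}[Proof in Section \ref{sec:lower}]\label{thm:lower}
Fix $\gamma\ge1$. For all integers $\tau\ge1$, $1\le d\le p$ and $0\le m<n$, there are two centered, stationary, reversible Markov chains in $\R^p$ with the following properties. Both have $\kappa_1\asymp1$, $r_*\asymp d$ and $\phi(k)\le e^{-\gamma k/\tau}$. For every $\epsilon\ge0$, both satisfy (A2) and (A3) in the norm $\|\cdot\|_{1+\epsilon}$, with
\[
\gamma_1=C_\epsilon\sqrt d,\qquad\gamma_3=C_\epsilon,\qquad\gamma_2=\gamma_4=\frac{\gamma}{(1+\epsilon)\tau}.
\]
Moreover, for a constant $c>0$ depending only on $\gamma$:
\begin{enumerate}[label=(\roman*)]
\item the first chain has $\err_m\ge cR(d,p)$;
\item the second has marginal law $N(0,I_d\oplus0)$, hence satisfies (A4) with $\sigma=1$ and $\rt=d$, and has $\err_m\ge cR_0(d)$.
\end{enumerate}
\end{theorem}

Thus, under (A4) and geometric $\phi$-mixing with bounded $\tau$, the bound \eqref{eq:KL} holds when $r=O(n/\log^2n)$ and can fail in every larger regime. When $r\asymp n/\log n$, the sample covariance matrix need not even be consistent. So the conjecture of Han and Li is false for $\phi$-mixing. It is true for the next stronger classical mixing condition.

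\begin{theorem}[Proof in Section \ref{sec:psi}]\label{thm:psi}
Assume (A1) and (A4), and suppose that $\psi(k)\le e^{-k/\tau}$ for all $k\ge\tau$. Then, for $0\le m<n$ and a constant $C$ depending only on $c_0$,
\[
\err_m\le C\sigma^2\Big(\sqrt{\frac{\rt}{\bar n}}+\frac{\rt}{\bar n}\Big).
\]
\end{theorem}

Several tools in the proofs come from earlier work. We use the Gaussian smoothing (PAC-Bayes) method of Catoni and Giulini \cite{CG} and Zhivotovskiy \cite{Zh}, which \cite{NAI} also uses. We combine blocking with a variance-sensitive exponential bound, as Ziemann et al.\ \cite{ZTPM} do for regression. We also use martingale projections \cite{Gor,Wu} and decoupling by a random subset \cite{BT}. The use of long excursions to force a logarithm follows Adamczak's example for scalar Markov chains \cite{Ada}.

The main additional step replaces (A3). We show that (A2) confines long memory to subspaces of geometrically decreasing dimension, and we control the corresponding triangular parts of the error through their squares.

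\section{Applications}\label{sec:app}

Only the Euclidean coupling has to be checked, and this is immediate for two broad classes. Below, $\beta(k)\le\phi(k)\le\psi(k)$ denotes the coefficient of absolute regularity.

\begin{theorem}[Proof in Section \ref{sec:pfapp}]\label{thm:app}
Assume (A1). In each of the following cases, $\err_m\le C\kappa_1^2R(r_*,p)$. If (A4) also holds, then $\err_m\le C\sigma^2R_0(\rt)$ with $C$ depending only on $c_0$.
\begin{enumerate}[label=(\alph*)]
\item $Y_t=F_t(Y_{t-1},\dots,Y_{t-s},\xi_t)$, where $\xi_t$ is independent of $(Y_i,\xi_i)_{i<t}$, and
\[
\E|F_t(y_1,\dots,y_s,\xi_t)-F_t(y_1',\dots,y_s',\xi_t)|\le\sum_{i=1}^sa_i|y_i-y_i'|,\qquad a:=\sum_{i=1}^sa_i<1.
\]
Here $\tau=\lceil2s/(1-a)\rceil$.
\item $\beta(k)\le e^{-k/\tau_0}$ for all $k\ge\tau_0$, where $\tau_0$ is a positive integer. Here $\tau=4\tau_0$.
\end{enumerate}
\end{theorem}

Case (a) contains the vector autoregressive and ARCH-type models of \cite[Section 3]{HL}. For the ARCH-type model, the value of $\gamma_3$ found there involves a ratio of effective ranks, which had to be bounded for \eqref{eq:HL} to apply. That restriction is no longer needed.

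\section{Proofs}\label{sec:proof}

We use standard facts on Orlicz norms and nets \cite[Chapters 2 and 4]{Ver}. In particular, the unit sphere of a $d$-dimensional space has a $1/4$-net of size at most $9^d$. The norm of a matrix is at most twice the maximum of its bilinear form over such nets, or of its quadratic form if it is positive semidefinite. We also use $(\log ex)^k\le C_k\sqrt x$ for $x\ge1$.

For a centered variable $W$ and $\lambda>0$,
\begin{equation}\label{eq:mgf}
\log\E e^{\lambda W}\le\frac{\lambda^2}2\E\big(W^2e^{\lambda|W|}\big)\le\frac{\lambda^2}2\|W\|_4^2\big(\E e^{2\lambda|W|}\big)^{1/2}.
\end{equation}
Suppose that $\omega$ ranges over at most $e^d$ values, where $d>0$. Suppose that for each $\omega$ the variables $W_j(\omega)$ are independent and centered, with $\sum_j\|W_j(\omega)\|_4^2\le V$ and $\|W_j(\omega)\|_{\psi_1}\le w$. By \eqref{eq:mgf}, the expected maximum of their sums is at most $d/\lambda+\lambda V$ for $\lambda\le1/(2w)$. Hence
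\begin{equation}\label{eq:max}
\E\max_\omega\sum_jW_j(\omega)\le C(\sqrt{dV}+dw).
\end{equation}

\subsection{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Put $X_t=Y_tY_{t+m}^\T$. The theorem rests on the following proposition and lemma.

\begin{proposition}\label{prop:main}
Let $K,r\ge1$. Suppose that $\|u^\T Y_t\|_{\psi_2}\le K$ and $\|Y_t\|_{32}\le K\sqrt r$ for all $t$ and $|u|=1$. Suppose that for every $j$ there is a copy at time $j$ with
\begin{equation}\label{eq:coup}
\|Y_{j+h}-\tilde Y_{j+h}\|_1\le K\sqrt r\,e^{-h},\qquad h\ge1.
\end{equation}
Let $N\ge1$, $m\ge0$ and $M\ge r+e^2\sup_t\|Y_t\|_{2\log eN}^2$. Then, with $C$ depending only on $K$,
\[
\E\Big\|\sum_{t=1}^N(X_t-\E X_t)\Big\|\le C\big(\sqrt{Nr}+M\log eN\big).
\]
\end{proposition}

\begin{lemma}[Proof in Section \ref{sec:aux}]\label{lem:norm}
Under (A1), for every $q\ge2$,
\[
\|Y_t\|_q^2\le C\kappa_1^2\Big(r_*+\min\big\{r_*q,\sqrt{r_*q(q+\log p)}\big\}\Big).
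\]
If (A4) holds, then $\|Y_t\|_q^2\le Cc_0\sigma^2(\rt+q)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Scale so that $\kappa_1=1$. Let $r=r_*$ in (i) and $r=\rt$ in (ii). In (ii) we have $\sigma^2\le1\le c_0\sigma^2$, and constants may depend on $c_0$.

Write $m=m'\tau+m_0$ with $0\le m_0<\tau$. For $1\le a\le\tau$, define
\[
U_i=\big(Y_{a+(i-1)\tau},\,Y_{a+(i-1)\tau+m_0}\big)\in\R^{2p}.
\]
For $t=a+(i-1)\tau$, the matrix $X_t$ is the upper right block of $U_iU_{i+m'}^\T$. A copy of $Y$ at time $a+(i-1)\tau+m_0$ yields a copy of $U$ at time $i$. For $h\ge2$, (A2) and the choice of $\tau$ give
\[
\|U_{i+h}-\tilde U_{i+h}\|_1\le2\gamma_1e^{-\gamma_2\tau(h-1)}\le2\sqrt r\,e^{-(h-2)}.
\]
Lemma \ref{lem:norm} gives $\|U_i\|_{32}\le C\sqrt r$, which also covers $h=1$. So Proposition \ref{prop:main} applies to $U$ with bounded $K$.

There are $\min(\tau,n-m)\le2(n-m)/\bar n$ nonempty residue classes in $\{1,\dots,n-m\}$, each with at most $\bar n$ elements. Summing over them,
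\[
\err_m\le C\Big(\sqrt{\frac r{\bar n}}+\frac{M\ell}{\bar n}\Big),\qquad M=r+C\sup_t\|Y_t\|_{2\ell}^2 .
\]
By Lemma \ref{lem:norm}, $M\le C(r+\min\{r\ell,\sqrt{r\ell\log p}\}+\ell\sqrt r)$ in (i), and $M\le C(r+\ell)$ in (ii). Since $\ell^2\sqrt r/\bar n\le C\sqrt{r/\bar n}$, both assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Constants in this proof, and in Lemmas \ref{lem:four}--\ref{lem:diag}, may depend on $K$. Put $L=\lceil\log eN\rceil\le N$ and $\Theta=\sqrt{Nr}+LM$.

\medskip\noindent\textbf{Step I (Truncation).}
Replace each $Y_t$, and each copy, by its projection onto the Euclidean ball of radius $\sqrt M$. This map is $1$-Lipschitz and multiplies each vector by a number in $[0,1]$. It therefore preserves the moment and coupling assumptions. Markov's inequality gives $\P(|Y_t|^2>M)\le(eN)^{-2}$. By H\"older's inequality, each $X_t$ changes by at most $Cr/N$ in expected norm. So we may assume that $|Y_t|^2\le M$.

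\medskip\noindent\textbf{Step II (Independent blocks).}
Split $\{1,\dots,N\}$ into consecutive intervals $I_1,\dots,I_J$ of length $L$, the last possibly shorter. Define
\[
B_j=\sum_{t\in I_j}(X_t-\E X_t),\qquad H_j=I_j\cup(I_j+m).
\]
If $H_{j'}$ is within distance $L$ of $H_j$, then $I_{j'}$ meets the $L$-neighborhood of $I_j$, $I_j+m$ or $I_j-m$. This leaves at most $12$ values of $j'$, including $j$. Greedy coloring therefore splits $\{1,\dots,J\}$ into $12$ classes, within each of which the sets $H_j$ are more than $L$ apart. It suffices to treat one class $\cJ$.

Let $B_j^*$, $j\in\cJ$, be independent, with $B_j^*$ distributed as $B_j$. Put $S=\sum_{j\in\cJ}B_j^*$. We claim that
\begin{equation}\label{eq:indep}
\E\Big\|\sum_{j\in\cJ}B_j\Big\|\le\E\|S\|+CM.
\end{equation}
Cut $\bigcup_{j\in\cJ}H_j$ at every gap larger than $L$, obtaining clusters $\Gamma_1<\Gamma_2<\cdots$. Each cluster lies in a single $H_j$. On the ball of radius $\sqrt M$, the norm in \eqref{eq:indep} is a $2\sqrt M$-Lipschitz function of each $Y_t$.

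Make the clusters independent one at a time, starting from the last. At stage $i$ the later clusters are independent of everything else, and we replace $(Y_t)_{t\in\Gamma_i}$ using the copy at time $\max\Gamma_{i-1}$. By \eqref{eq:coup}, the expectation changes in total by at most $CN\sqrt{Mr}\,e^{-L}\le CM$. Now start instead from independent versions of the vectors $(Y_t)_{t\in H_j}$, and apply the same procedure within each of them. This leads to the same law with independent clusters, at the same cost, and proves \eqref{eq:indep}.

\medskip\noindent\textbf{Step III (Sorting directions by their memory).}
For $h\ge1$, let $D_{t,h}=Y_t-\tilde Y_t$, where the copy is taken at time $t-h$. Put $D_{t,0}=Y_t$. Interpolating between $L_1$ and $L_{32}$ gives
\begin{equation}\label{eq:D}
\|D_{t,h}\|_2\le C\sqrt r\,e^{-15h/31},\qquad\|D_{t,h}\|_{16}\le C\sqrt r\,e^{-h/31}.
\end{equation}
Define the positive semidefinite matrices
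\[
Q_h=\frac1N\sum_{t=1}^N\E\big(D_{t,h}D_{t,h}^\T+D_{t+m,h}D_{t+m,h}^\T\big),\qquad Q=\sum_{h\ge1}e^{h/2}Q_h .
\]
By \eqref{eq:D}, $\tr Q\le Cr$. The next two lemmas hold for every block length $L\ge1$.

\begin{lemma}[Proof in Section \ref{sec:aux}]\label{lem:four}
Let $\theta,\eta$ be random vectors independent of the process and its copies, and let $\alpha\ge1$. Suppose that $\|\theta^\T Y_t\|_{14}$ and $\|\eta^\T Y_t\|_{14}$ are at most $C$ for all $t$. Suppose that $\E\theta^\T Q\theta$ and $\E\eta^\T Q\eta$ are at most $\alpha$. Then
\[
\sum_j\|\theta^\T B_j\eta\|_4^2\le C'\alpha^{1/8}N.
\]
\end{lemma}

\begin{lemma}[Proof in Section \ref{sec:aux}]\label{lem:smooth}
Let $P$ be an orthogonal projection with $\|PQP\|\le C$. Then, for $0<\lambda\le cr/(LM)$,
\[
\E\exp(\lambda\|PSP\|)\le\exp(r+C'\lambda^2N).
\]
\end{lemma}

Let $E_0$ be the spectral subspace of $Q$ for $[0,1]$. For $a\ge1$, let $E_a$ be the one for $(e^{a-1},e^a]$. Let $P_a$ be the projection onto $E_a$, and define $E_{\ge a}$, $P_{\ge a}$ and $P_{>a}$ in the obvious way. With $r_a:=re^{-a}$, the trace bound gives
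\begin{equation}\label{eq:dim}
\dim E_{\ge a}\le Cr_a,\qquad a\ge1.
\end{equation}
Lemma \ref{lem:smooth} with $\lambda=\min\{\sqrt{r/N},cr/(LM)\}$ and Jensen's inequality give $\E\|P_0SP_0\|\le C\Theta$. The rest of $S$ decomposes as
\[
S-P_0SP_0=\sum_{b\ge0}P_{\ge b\vee1}SP_b+\sum_{b\ge0}P_bSP_{>b}.
\]
Moreover, $\|P_bSP_{>b}\|\le\|P_{\ge b\vee1}S^\T P_b\|$. Fix $b\ge0$, and let either $A_j=B_j^*$ for all $j$, or $A_j=(B_j^*)^\T$ for all $j$. Put
\[
T_j=P_{\ge b\vee1}A_jP_b,\qquad T_\cI=\sum_{j\in\cI}T_j,\qquad T=T_\cJ .
\]
It remains to prove
\begin{equation}\label{eq:goal}
\E\|T\|\le Ce^{-b/4}\Theta,
\end{equation}
since these bounds are summable in $b$.

\medskip\noindent\textbf{Step IV (The triangular parts).}
Write $TT^\T=\sum_jT_jT_j^\T+O$, where $O=\sum_{j\ne j'}T_jT_{j'}^\T$.

\begin{lemma}[Proof in Section \ref{sec:aux}]\label{lem:diag}
We have $\E\|\sum_{j\in\cJ}T_jT_j^\T\|\le Ce^{-b/2}\Theta^2$.
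\end{lemma}

Let $\cI$ be a uniformly random subset of $\cJ$, independent of everything else, and let $\cI^c=\cJ\setminus\cI$. Then $O=4\E_\cI T_\cI T_{\cI^c}^\T$. The matrix $O$ is symmetric and equals $\sum_{a\ge b\vee1}(P_aOP_{\ge a}+P_{>a}OP_a)$. Hence
\[
\E\|O\|\le8\sum_{a\ge b\vee1}\E\|P_aT_\cI T_{\cI^c}^\T P_{\ge a}\|.
\]
Condition on $\cI$ and $T_{\cI^c}$, and let $V$ be the range of $T_{\cI^c}^\T P_{\ge a}$. Then $V\subset E_b$, and $\dim V\le Cr_a$ by \eqref{eq:dim}. Writing $P_V$ for the projection onto $V$, we have
\[
\|P_aT_\cI T_{\cI^c}^\T P_{\ge a}\|\le\|P_aT_\cI P_V\|\,\|T_{\cI^c}\|.
\]
Since $b\le a$, unit vectors $x\in E_a$ and $y\in V$ satisfy $x^\T Qx\le e^a$ and $y^\T Qy\le e^a$. Lemma \ref{lem:four} gives $\sum_j\|x^\T A_jy\|_4^2\le Ce^{a/8}N$, and the triangle inequality gives $\|x^\T A_jy\|_{\psi_1}\le CL$. Apply \eqref{eq:max} to nets of the unit spheres of $E_a$ and $V$. The conditional expectation of $\|P_aT_\cI P_V\|$ is then at most
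\[
C\big(e^{a/16}\sqrt{Nr_a}+Lr_a\big)\le Ce^{-a/4}\Theta .
\]
The $T_j$ are independent and centered, so $\E\|T_{\cI^c}\|\le\E\|T\|$. Summing over $a$ and using Lemma \ref{lem:diag}, we obtain
\[
(\E\|T\|)^2\le\E\|TT^\T\|\le Ce^{-b/2}\Theta^2+Ce^{-b/4}\Theta\,\E\|T\|.
\]
As $T$ is bounded, this implies \eqref{eq:goal} and proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

\begin{proof}
Put $N=n-m$. Constants in the lower bounds may depend on $\gamma$. Let $Z_s$, $s\in\Z$, be i.i.d.\ with a symmetric law $\mu$ and covariance matrix $\Sigma$. Independently, declare each $s\in\Z$ a \emph{refresh time} with probability $1-e^{-\gamma/\tau}$. Let $\nu(t)$ be the last refresh time $s\le t$, and set $Y_t=Z_{\nu(t)}$.

This is a stationary reversible Markov chain. Its $k$-step kernel is $e^{-\gamma k/\tau}\delta_y+(1-e^{-\gamma k/\tau})\mu$, so $\phi(k)\le e^{-\gamma k/\tau}$. To construct a copy at time $j$, replace $Y_j$ by an independent $\tilde Y_j\sim\mu$ and keep all later refresh times and values. Then $Y_k-\tilde Y_k$ equals $Y_j-\tilde Y_j$ if $(j,k]$ has no refresh time, and vanishes otherwise. By Lemma \ref{lem:norm}, the stated forms of (A2) and (A3) hold whenever $\kappa_1\asymp1$ and $\kappa_*^2\asymp d$.

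Let $n_{ss'}$ be the number of $t\in\{1,\dots,N\}$ with $\nu(t)=s$ and $\nu(t+m)=s'$. Subtracting from $N\hat\Sigma_m$ its conditional mean given the refresh times leaves
\[
\Xi=\sum_sn_{ss}(Z_sZ_s^\T-\Sigma)+\sum_{s<s'}n_{ss'}Z_sZ_{s'}^\T .
\]
By Jensen's inequality, $\E\|\Xi\|\le2N\err_m$.

\medskip\noindent\textbf{Step I (The square root term).}
Let $\mu=N(0,I_d\oplus0)$, and condition on the refresh times. The summands of $\Xi$ are orthogonal for the Frobenius inner product, so the conditional mean of $\|\Xi\|_F^2$ is at least $d^2\sum n_{ss'}^2$. Also $\|\Xi\|\ge\|\Xi\|_F/\sqrt d$. Since $\|\Xi\|_F^2$ is a Gaussian polynomial of degree four, hypercontractivity shows that its $L_2$ and $L_{1/2}$ norms are comparable. Therefore
\[
\E\|\Xi\|\ge c\sqrt d\;\E\Big(\sum n_{ss'}^2\Big)^{1/2}.
\]
Let $k$ be the number of nonzero $n_{ss'}$. Then $\sum n_{ss'}^2\ge N^2/k$ and $\E k\le1+2\gamma N/\tau\le3\gamma\bar n$. Jensen's inequality gives
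\begin{equation}\label{eq:low1}
\err_m\ge c\sqrt{d/\bar n}.
\end{equation}

\medskip\noindent\textbf{Step II (Long runs).}
We show that, for any symmetric $\mu$,
\begin{equation}\label{eq:low2}
M_0\ge2\|\Sigma\|\ \text{ and }\ \P(|Z_0|^2\ge M_0)\ge\tfrac1{12}e^{-\ell/8}\quad\Longrightarrow\quad\err_m\ge c\,\frac{M_0\ell}{\bar n}.
\end{equation}
Multiplying the $Z_s$ by independent random signs does not change the law of $\Xi$. The average over the signs of $\|\Xi\|$ is at least the norm of each Walsh coefficient. These coefficients are the diagonal sum in $\Xi$ and the matrices $n_{ss'}Z_sZ_{s'}^\T$ with $s<s'$. By symmetrization, the expected norm of the diagonal sum is at least half the expected maximum norm of its terms. Hence
\begin{equation}\label{eq:walsh}
\E\|\Xi\|\ge\tfrac13\,\E\max_{s\le s'}n_{ss'}\big\|Z_sZ_{s'}^\T-\mathbf 1_{\{s=s'\}}\Sigma\big\|.
\end{equation}

Let $h=\min\{N,\lceil\tau\ell/(16\gamma)\rceil\}$, so that $h/N\ge c\ell/\bar n$. For $1\le a\le N-h+1$, define an event $\mathcal E_a$ as follows.
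\begin{itemize}
\item If $m\ge h+\tau$, require for both $i=a$ and $i=a+m$ that $(i-\tau,i]$ contains a refresh time, that $(i,i+h)$ contains none, and that $|Y_i|^2\ge M_0$.
\item If $m<h+\tau$, require that $(a-\tau,a]$ contains a refresh time, that $(a,a+m+h)$ contains none, and that $|Y_a|^2\ge M_0$.
\end{itemize}
Since $e^{-2\gamma(h-1)/\tau}\ge e^{-\ell/8}$, in both cases $\P(\mathcal E_a)\ge ce^{-3\ell/8}$. On $\mathcal E_a$, the pair $(s,s')=(\nu(a),\nu(a+m))$ has $n_{ss'}\ge h$. So the maximum in \eqref{eq:walsh} is at least $hM_0/2$.

The event $\mathcal E_a$ depends only on the variables indexed by $(a-\tau,a+h)\cup(a+m-\tau,a+m+h)$. Each such set meets at most $6(h+\tau)$ of these sets, including itself. We can therefore select at least
\[
\Big\lceil\frac{N-h+1}{6(h+\tau)}\Big\rceil\ge\frac{c\bar n}\ell
\]
independent events $\mathcal E_a$. The inequality is trivial for bounded $\bar n$, and otherwise follows from $h\le2\tau\ell\le N/2$. One of the selected events occurs with probability at least $1-\exp(-c\bar n^{5/8}/\ell)\ge c'$. This proves \eqref{eq:low2}.

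\medskip\noindent\textbf{Step III (Choice of the marginal law).}
Let $C_1$ be a large absolute constant. If $d<C_1\ell^4$, then $R(d,p)\le C\sqrt{d/\bar n}$, and the Gaussian chain proves both assertions by \eqref{eq:low1}. So assume $d\ge C_1\ell^4$.

For the Gaussian chain, the Paley--Zygmund inequality gives $\P(|Z_0|^2\ge d/2)\ge1/12$. Now \eqref{eq:low1} and \eqref{eq:low2} prove (ii).

For (i), put
\[
\rho^2=\min\{\tfrac14\log p,\,d\ell\},\qquad k=\lfloor\sqrt{d\ell}/\rho\rfloor\ge1,\qquad w=\lfloor p/k\rfloor .
\]
Since $p\ge d\ge C_1\ell^4$, we have $\rho\ge1$, $k\le p^{5/8}$ and $w\ge p^{1/4}\ge e^{\rho^2}$. Take $k$ disjoint groups of $w$ coordinates. Independently in each group, choose one coordinate uniformly and give it the value $\pm\rho$ with a random sign. Set all other coordinates to zero, and call the resulting vector $Z'$. Then
\[
|Z'|^2=k\rho^2\ge\tfrac14\min\{d\ell,\sqrt{d\ell\log p}\},\qquad|v^\T Z'|\le k\rho\le\sqrt{d\ell}\quad\text{for }v\in\{\pm1\}^p .
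\]
Let $u_g$ be the restriction of $u\in\R^p$ to group $g$. Since $\rho^{2i}\le i!\,e^{\rho^2}\le i!\,w$,
\[
\E e^{u^\T Z'}\le\prod_g\Big(1+\sum_{i\ge1}\frac{\rho^{2i}|u_g|^{2i}}{w\,(2i)!}\Big)\le\prod_ge^{|u_g|^2}\le e^{|u|^2}.
\]
Let $\mu$ be the mixture that gives weight $\frac12e^{-\ell/8}$ to the law of $Z'$ and the remaining weight to $N(0,I_d\oplus0)$. The last display gives $\kappa_1\le C$. For every sign vector $v$,
\[
\E\exp\{(v^\T Z_0)^2/(8d)\}\le(3/4)^{-1/2}+\tfrac12\le2,
\]
so $\kappa_*^2\le8d$. The Gaussian component gives $\kappa_1\ge c$ and $\kappa_*^2\ge cd$.

We have $k\rho^2\ge\sqrt d/2\ge2\|\Sigma\|$ if $C_1$ is large. So \eqref{eq:low2} applies with $M_0=k\rho^2$, and yields $\err_m\ge c\{R(d,p)-R_0(d)\}$. Either this chain or the Gaussian one therefore satisfies (i).
\end{proof}

\subsection{Proof of Theorem \ref{thm:psi}}\label{sec:psi}

We use Goldstein's maximal coupling (\cite{Gol}; see \cite[Theorem 5.1]{Rio}). It gives, for every $j$ and on a sufficiently rich probability space, a copy at time $j$ such that
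\begin{equation}\label{eq:gold}
\P(Y_k\ne\tilde Y_k)\le\beta(k-j)\qquad\text{for all }k>j .
\end{equation}

\begin{proof}
Scale so that $\kappa_1=1$, put $r=\rt$, and let constants depend on $c_0$. Subsample as in the proof of Theorem \ref{thm:upper}, with step $4\tau$. The subsampled sequence, which we again call $Y$, has $\psi(h)\le e^{-4(h-1)}\le e^{-2h}$ for $h\ge2$. It suffices to prove, for every $N$ and $m$, that
\begin{equation}\label{eq:psigoal}
\E\Big\|\sum_{t=1}^N(X_t-\E X_t)\Big\|\le C(\sqrt{Nr}+r).
\end{equation}
By Lemma \ref{lem:norm}, we can truncate as in Step I of Proposition \ref{prop:main} with $M=C(r+\log eN)$. Truncation does not increase $\psi$. By \eqref{eq:gold} and the Cauchy--Schwarz inequality, \eqref{eq:coup} holds and $\|Q_h\|\le Ce^{-h}$. Hence $\|Q\|\le C$, and Lemma \ref{lem:smooth} applies with $P=I$.

Form the blocks, classes and clusters of Step II with the shorter length $L=\lceil\log(e+N/r)\rceil\ge2$. The joint law of a cluster and the earlier clusters lies between $1-\psi(L)$ and $1+\psi(L)$ times the product of their laws. The same holds within each $H_j$, and there are at most $2N$ clusters. So the law of $(B_j)_{j\in\cJ}$ is bounded by the law of $(B_j^*)_{j\in\cJ}$ times
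\[
\Big(\frac{1+\psi(L)}{1-\psi(L)}\Big)^{2N}\le\exp(CNe^{-2L})\le e^{Cr}.
\]
Lemma \ref{lem:smooth} now gives
\[
\E\Big\|\sum_{j\in\cJ}B_j\Big\|\le\frac{Cr}\lambda+C\lambda N\qquad\text{for }0<\lambda\le\frac{cr}{LM}.
\]
Optimizing over $\lambda$ gives the bound $C(\sqrt{Nr}+LM)$. Finally, $Lr\le C(r+\sqrt{Nr})$ and $L\log eN\le C\sqrt N$. This proves \eqref{eq:psigoal}.
\end{proof}

\subsection{Proofs of auxiliary lemmas}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:norm}]
For $y\in\R^p$, let $y_1^*\ge y_2^*\ge\cdots$ be the ordered absolute values of its coordinates. Put
\[
f_1(y)=\sum_{i\le q}y_i^*,\qquad f_2(y)=\Big(\sum_{i>q}(y_i^*)^2\Big)^{1/2}.
\]
For a uniformly random sign vector $\varepsilon$, the Montgomery-Smith--Hitczenko inequality \cite{MS,Hit} states that $\|\varepsilon^\T y\|_q\ge c\{f_1(y)+\sqrt q f_2(y)\}$. Taking $y=Y_t$ and using Fubini's theorem, we get
\[
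\|f_1(Y_t)\|_q\le C\sqrt q\,\kappa_*,\qquad\|f_2(Y_t)\|_q\le C\kappa_* .
\]
A union bound shows that the largest absolute coordinate of $Y_t$ has $L_q$ norm at most $C\kappa_1\sqrt{q+\log p}$. The first claim follows from $|y|^2\le f_2(y)^2+y_1^*f_1(y)$ and $y_1^*\le f_1(y)$.

For the second claim, let $g\sim N(0,I_p)$ be independent of $Y_t$, and let $\Sigma=\E Y_tY_t^\T$. Condition first on $Y_t$, and then on $g$. By (A4) and Gaussian concentration,
\[
c\sqrt q\,\|Y_t\|_q\le\|g^\T Y_t\|_q\le C\sqrt{c_0q}\,\|\Sigma^{1/2}g\|_q\le C\sqrt{c_0q}\big(\sqrt{\tr\Sigma}+\sqrt{q\|\Sigma\|}\big).\qedhere
\]
\end{proof}

The remaining lemmas are proved in the setting of Proposition \ref{prop:main}, after truncation. Let $\Delta_s=\E(\cdot\mid\cF_s)-\E(\cdot\mid\cF_{s-1})$. By \eqref{eq:coup} and boundedness, $\E(X_t\mid\cF_s)\to\E X_t$ in every $L_q$, $q<\infty$, as $s\to-\infty$. Hence $X_t-\E X_t=\sum_{s\le t+m}\Delta_sX_t$. The operator $\Delta_s$ annihilates functions of the copy at time $s$, so
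\begin{equation}\label{eq:proj}
\Delta_sX_t=\begin{cases}
Y_t\,(\Delta_sD_{t+m,t+m-s})^\T,&t<s\le t+m,\\[2pt]
\Delta_s\big\{D_{t,t-s}Y_{t+m}^\T+(Y_t-D_{t,t-s})D_{t+m,t+m-s}^\T\big\},&s\le t.
\end{cases}
\end{equation}
Here $Y_t-D_{t,t-s}$ is either zero or distributed as $Y_t$.

\begin{proof}[Proof of Lemma \ref{lem:four}]
Put $\xi_{t,k}=\theta^\T(\Delta_{t+m-k}X_t)\eta$ for $k\ge0$. By \eqref{eq:proj} and H\"older's inequality,
\[
\|\xi_{t,k}\|_4\le C\big(\|\eta^\T D_{t+m,k}\|_8+\mathbf 1_{\{k\ge m\}}\|\theta^\T D_{t,k-m}\|_8\big).
\]
Every random variable $W$ satisfies $\|W\|_8^2\le(\E W^2)^{1/8}\|W\|_{14}^{7/4}$. So, for $h\ge1$, concavity gives
\[
\frac1N\sum_{t=1}^N\|\theta^\T D_{t,h}\|_8^2\le C(\E\theta^\T Q_h\theta)^{1/8}\le C\alpha^{1/8}e^{-h/16}.
\]
The final bound also holds for $h=0$, and it holds for $\eta^\T D_{t+m,h}$ as well.

For fixed $k$, the $\xi_{t,k}$ are martingale differences in $t$, once $\theta$ and $\eta$ are included in the filtration. Burkholder's inequality gives
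\[
\Big\|\sum_{t\in I_j}\xi_{t,k}\Big\|_4^2\le C\sum_{t\in I_j}\|\xi_{t,k}\|_4^2 .
\]
By Minkowski's inequality,
\[
\Big(\sum_j\|\theta^\T B_j\eta\|_4^2\Big)^{1/2}\le C\sum_{k\ge0}\Big(\sum_{t=1}^N\|\xi_{t,k}\|_4^2\Big)^{1/2}\le C\alpha^{1/16}\sqrt N\sum_{h\ge0}e^{-h/32}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
For $x,y\in\R^p$, let $\pi_{x,y}$ be the law of $(\theta,\eta)=(x+g/\sqrt r,\ y+g'/\sqrt r)$, where $g,g'$ are independent standard Gaussian vectors. For fixed $\theta$ and $\eta$, define
\[
\Lambda(\theta,\eta)=\sum_{j\in\cJ}\log\E e^{\lambda\theta^\T B_j\eta},\qquad\mathcal Z=\int e^{\lambda\theta^\T S\eta-\Lambda(\theta,\eta)}\,d\pi_{0,0}.
\]
By independence of the $B_j^*$, we have $\E\mathcal Z=1$. Let $x,y$ be unit vectors in the range of $P$. The relative entropy of $\pi_{x,y}$ with respect to $\pi_{0,0}$ is $r$. Changing measure and applying Jensen's inequality gives
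\begin{equation}\label{eq:gibbs}
\log\mathcal Z\ge\lambda x^\T Sy-\int\Lambda\,d\pi_{x,y}-r .
\end{equation}

Now let $(\theta,\eta)\sim\pi_{x,y}$ be independent of the process, and take all norms on the product space. Given $Y_t$, the variable $g^\T Y_t$ is $N(0,|Y_t|^2)$. Hence
\[
\|\theta^\T Y_t\|_{14}\le C,\qquad\|\theta^\T Y_t\|_{\psi_2}\le C\sqrt{M/r},\qquad\E\theta^\T Q\theta=x^\T Qx+\frac{\tr Q}r\le C.
\]
The same bounds hold for $\eta$. It follows that $W_j=\theta^\T B_j\eta$ satisfies $\|W_j\|_{\psi_1}\le CLM/r$. Thus $\E e^{2\lambda|W_j|}\le2$ if $c$ is small enough.

Apply the first inequality in \eqref{eq:mgf} conditionally on $(\theta,\eta)$. Then use the Cauchy--Schwarz inequality on the product space and Lemma \ref{lem:four}:
\[
\int\Lambda\,d\pi_{x,y}\le\frac{\lambda^2}2\sum_j\E\big(W_j^2e^{\lambda|W_j|}\big)\le\lambda^2\sum_j\|W_j\|_4^2\le C\lambda^2N .
\]
This bound is uniform in $x$ and $y$. So \eqref{eq:gibbs} yields $e^{\lambda\|PSP\|}\le\mathcal Z\,e^{r+C\lambda^2N}$, and it remains to take expectations.
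\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:diag}]
We may assume $E_b\ne\{0\}$, so that $r_b\ge c$. We have $\|P_bY_t\|_{16}\le C\sqrt{r_b}$. This holds by assumption if $b=0$, and by \eqref{eq:dim} and subgaussianity if $b\ge1$.

For $h\ge1$, write $Y_{s+h}=\tilde Y_{s+h}+D_{s+h,h}$, where $\tilde Y_{s+h}$ is independent of $Y_s$. Conditioning on $Y_s$ in the first term and using \eqref{eq:D} in the second gives
\begin{equation}\label{eq:inner}
\|\langle P_bY_s,P_bY_{s+h}\rangle\|_8\le C\sqrt{r_b}\,\big(1+\sqrt r\,e^{-h/31}\big).
\end{equation}
This also holds for $h=0$, since $r_b\le r$.

Fix a unit vector $u\in E_{\ge b\vee1}$, and let $G_j=u^\T T_jT_j^\T u$. The $G_j$ are independent, and $G_j$ has the law of $|\sum_{t\in I_j}(Z_t-\E Z_t)|^2$. Here $Z_t=(u^\T Y_t)P_bY_{t+m}$ or $Z_t=(u^\T Y_{t+m})P_bY_t$, according to the choice of $A_j$. In both cases $|\E Z_t|\le C$, and \eqref{eq:inner} gives
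\begin{equation}\label{eq:ZZ}
\|\langle Z_t,Z_{t'}\rangle\|_4\le C\sqrt{r_b}\,\big(1+\sqrt r\,e^{-|t-t'|/31}\big).
\end{equation}
Expanding the square and using \eqref{eq:ZZ} gives the first bound below. The second follows from $|Y_t|\le\sqrt M$ and subgaussianity:
\begin{equation}\label{eq:G}
\|G_j\|_4\le CL\sqrt{r_b}\,(L+\sqrt r),\qquad\|G_j\|_{\psi_1}\le CL^2M .
\end{equation}

We need a better bound on the mean of $G_j$. Let $c_{tt'}=\E\langle Z_t-\E Z_t,Z_{t'}-\E Z_{t'}\rangle$, and let $\delta_{tt'}$ be the distance between the sets $\{t,t+m\}$ and $\{t',t'+m\}$. By \eqref{eq:proj} and \eqref{eq:D},
\[
\|\Delta_sZ_t\|_2\le Cr\exp\{-\operatorname{dist}(s,\{t,t+m\})/31\}.
\]
Orthogonality of the martingale differences then gives
\[
|c_{tt'}|\le\sum_s\|\Delta_sZ_t\|_2\|\Delta_sZ_{t'}\|_2\le Cr^2e^{-\delta_{tt'}/62}.
\]
Fix $t$. Each value of $\delta_{tt'}$ is taken by at most six indices $t'$. So the indices with $\delta_{tt'}>124\log er$ contribute at most $C$ to $\sum_{t'}|c_{tt'}|$. There are at most $C\log er$ other indices. By \eqref{eq:ZZ}, they contribute at most $C\sqrt{r_b}(\log er+\sqrt r)$. Therefore
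\begin{equation}\label{eq:meanG}
\sum_j\E G_j\le CN\sqrt{r_br}.
\end{equation}

Let $u$ range over a $1/4$-net of the unit sphere of $E_{\ge b\vee1}$. By \eqref{eq:dim}, it has at most $e^{Cr_b}$ points. Apply \eqref{eq:max} to $G_j-\E G_j$, using \eqref{eq:G} and $J\le2N/L$. Together with \eqref{eq:meanG}, this gives
\[
\E\Big\|\sum_jT_jT_j^\T\Big\|\le C\Big\{N\sqrt{r_br}+r_b\sqrt{NL^3+NLr}+r_bL^2M\Big\}.
\]
Since $L^3\le CN$, we have $\sqrt{NL^3+NLr}\le C(N+Lr)$. Since $r\le M$, the right side above is at most $Ce^{-b/2}(Nr+L^2M^2)\le Ce^{-b/2}\Theta^2$.
\end{proof}

\subsection{Proof of results in Section \ref{sec:app}}\label{sec:pfapp}

\begin{proof}[Proof of Theorem \ref{thm:app}]
Put $v=\sup_t\|Y_t\|_2=\sigma\sqrt{\rt}$. Averaging over sign vectors gives $v\le\kappa_*$, and we also have $\sigma\le\kappa_1$. Hence $v/\kappa_1\le\min\{\sqrt{r_*},\sqrt{\rt}\}$.

In case (a), start the copy at time $j$ from an independent version of $(Y_{j-s+1},\dots,Y_j)$, and run the recursion with the same $\xi_t$, $t>j$. Induction on $k$ gives
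\[
\|Y_k-\tilde Y_k\|_1\le2v\,a^{\lceil(k-j)/s\rceil}.
\]
So (A2) holds with $\gamma_1=2v/\kappa_1$ and $\gamma_2=(1-a)/s$.

In case (b), $\beta(k)\le e^{1-k/\tau_0}$ for all $k\ge1$. By \eqref{eq:gold} and the Cauchy--Schwarz inequality, (A2) holds with $\gamma_1=2\sqrt e\,v/\kappa_1$ and $\gamma_2=1/(2\tau_0)$.

Since $\log(e+2\sqrt e)<2$, the stated values of $\tau$ satisfy both conditions in Theorem \ref{thm:upper}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ada} R. Adamczak (2008). A tail inequality for suprema of unbounded empirical processes with applications to Markov chains. \emph{Electron. J. Probab.} 13, 1000--1034.
\bibitem{BMY} M. Banna, F. Merlev\`ede and P. Youssef (2016). Bernstein-type inequality for a class of dependent random matrices. \emph{Random Matrices Theory Appl.} 5, 1650006.
\bibitem{BT} J. Bourgain and L. Tzafriri (1987). Invertibility of ``large'' submatrices with applications to the geometry of Banach spaces and harmonic analysis. \emph{Israel J. Math.} 57, 137--224.
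\bibitem{BX} F. Bunea and L. Xiao (2015). On the sample covariance matrix estimator of reduced effective rank population matrices, with applications to fPCA. \emph{Bernoulli} 21, 1200--1230.
\bibitem{CG} O. Catoni and I. Giulini (2017). Dimension-free PAC-Bayesian bounds for matrices, vectors, and linear least squares regression. arXiv:1712.02747.
\bibitem{Gol} S. Goldstein (1979). Maximal coupling. \emph{Z. Wahrsch. Verw. Gebiete} 46, 193--204.
\bibitem{Gor} M. I. Gordin (1969). The central limit theorem for stationary processes. \emph{Soviet Math. Dokl.} 10, 1174--1176.
\bibitem{HL} F. Han and Y. Li (2020). Moment bounds for large autocovariance matrices under dependence. \emph{J. Theoret. Probab.} 33, 1445--1492. Numbering refers to arXiv:1809.08760.
\bibitem{Hit} P. Hitczenko (1993). Domination inequality for martingale transforms of a Rademacher sequence. \emph{Israel J. Math.} 84, 161--178.
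\bibitem{KL} V. Koltchinskii and K. Lounici (2017). Concentration inequalities and moment bounds for sample covariance operators. \emph{Bernoulli} 23, 110--133.
\bibitem{KZ} Y. Kook and M. S. Zhang (2024). Covariance estimation using Markov chain Monte Carlo. arXiv:2410.17147.
\bibitem{Lou} K. Lounici (2014). High-dimensional covariance matrix estimation with missing observations. \emph{Bernoulli} 20, 1029--1058.
\bibitem{MS} S. J. Montgomery-Smith (1990). The distribution of Rademacher sums. \emph{Proc. Amer. Math. Soc.} 109, 517--522.
\bibitem{NAI} S. Nakakita, P. Alquier and M. Imaizumi (2024). Dimension-free bounds for sums of dependent matrices and operators with heavy-tailed distributions. \emph{Electron. J. Stat.} 18, 1130--1159. Corrigendum in arXiv:2210.09756.
\bibitem{NSW} J. Neeman, B. Shi and R. Ward (2024). Concentration inequalities for sums of Markov-dependent random matrices. \emph{Inf. Inference} 13.
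\bibitem{PXZ} Y. Peng, Y. Xin and Z. Zhang (2025). Matrix moment and concentration inequalities for martingales and ergodic Markov chains with applications in statistical learning. arXiv:2508.04327.
\bibitem{Rio} E. Rio (2017). \emph{Asymptotic Theory of Weakly Dependent Random Processes}. Springer.
\bibitem{Rud} M. Rudelson (1999). Random vectors in the isotropic position. \emph{J. Funct. Anal.} 164, 60--72.
\bibitem{Ver} R. Vershynin (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\bibitem{Wu} W. B. Wu (2005). Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102, 14150--14154.
\bibitem{Zh} N. Zhivotovskiy (2024). Dimension-free bounds for sums of independent matrices and simple tensors via the variational principle. \emph{Electron. J. Probab.} 29. arXiv:2108.08198.
\bibitem{ZTPM} I. Ziemann, S. Tu, G. J. Pappas and N. Matni (2024). Sharp rates in dependent learning theory: avoiding sample size deflation for the square loss. arXiv:2402.05928.
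\end{thebibliography}
\end{document}
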